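\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ea}{E_{\mathrm{amp}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Holomorphic discs and Kobayashi curvature]
{Holomorphic discs and the Kobayashi curvature of stable ample bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Liu and Wan: each Hirzebruch
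surface carries a slope-stable ample bundle of rank two on which no
smooth strongly pseudoconvex Finsler metric has semipositive Kobayashi
curvature. The obstruction is the maximum principle over a holomorphic
disc, applied to the Finsler metric itself, and stability is deduced
from ampleness. The same discs recover their counterexample to the
Hartshorne--Schneider conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Positivity of a holomorphic vector bundle $E$ on a projective manifold
can be defined algebraically or through curvature. Write $\PP(E)$ for
the bundle of lines in $E$. The algebraic notion is ampleness of $E$,
meaning ampleness of $\OO_{\PP(E^*)}(1)$ \cite{Hartshorne66}. Griffiths
\cite{Griffiths69} asked whether an ample bundle must carry a positively
curved Hermitian metric. Du--Xie \cite{DX} showed that this fails on an
abelian surface, and explicit counterexamples on $\PP^1\times\PP^1$ are
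given in \cite{OpenAI}.

Finsler metrics are more flexible. By a theorem of Kobayashi
\cite[Theorem~5.1]{Kobayashi75}, ampleness of $E$ is equivalent to the
existence of a negatively curved strongly pseudoconvex Finsler metric on
$E^*$. On $E$ itself, positive Kobayashi curvature implies ampleness, by
Feng, Liu and Wan \cite{FLW}. The converse was raised in
\cite[\S5]{Kobayashi75}.

\begin{problem}[Kobayashi]\label{prob:kobayashi}
Does every ample vector bundle carry a smooth strongly pseudoconvex
complex Finsler metric of positive Kobayashi curvature?
\end{problem}

Liu and Wan \cite[Theorem~1.1]{LW} found counterexamples on all the
Hirzebruch surfaces $\FF_e=\PP(\OO_{\PP^1}\oplus\OO_{\PP^1}(e))$. Denote
by $f$ the class of a fibre of $\FF_e\to\PP^1$, and by $S$ the section
$\PP(\OO_{\PP^1}(e))$, whose square is $-e$.

\begin{theorem}[Liu--Wan]\label{thm:main}
Let $e\ge0$, and consider the divisors $H=S+(3e+1)f$ and $P=4H-f$ on
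$\FF_e$. Some holomorphic vector bundle $E$ of rank two on $\FF_e$ has
all of the following properties:
\begin{enumerate}
\item $c_1(E)=4H$ and $c_2(E)=13H^2=65e+26$;
\item $E$ is ample and $\mu_P$-stable;
\item no smooth strongly pseudoconvex complex Finsler metric on $E$ has
semipositive Kobayashi curvature.
\end{enumerate}
\end{theorem}

The purpose of this paper is a simpler proof of Theorem~\ref{thm:main}.
The method also bears on the Hartshorne--Schneider conjecture
\cite[Conjecture~4.1]{Demailly99}, which predicts that removing a
submanifold of codimension $q$ with ample normal bundle from a
projective manifold leaves a $q$-convex manifold. We recover the part of
\cite[Theorem~1.2]{LW} that disproves it.

\begin{theorem}[Liu--Wan]\label{thm:complement}
In Theorem~\ref{thm:main} one may also require that the surface
$\PP(\OO)\subset\PP(\OO\oplus E)$, whose normal bundle is $E$, have a
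complement that is not $2$-convex.
\end{theorem}

The overall strategy is due to Du--Xie \cite{DX}: find a split bundle
$E_0$ whose small deformations admit no semipositive metric, and use an
irreducible moduli space to show that some of them are ample. From
Liu--Wan \cite{LW} we take the bundle $E_0=L_1\oplus L_2$, an ample
comparison bundle with the same Chern classes, and the use of Walter's
irreducibility theorem \cite{Walter} to connect the two.

The main change is in the analysis. In \cite[\S3]{LW} the Finsler metric
is dualized, shown to give a strongly convex norm, and regularized. This
norm is then excluded by an integral inequality for averaged Levi forms,
which is carried to nearby Dolbeault operators by means of a formal
adjoint. None of these steps is needed here. Through every point there
is a rational curve on which $L_1$ is negative, and another on which
$L_2$ is negative. Hence, for each unit vector $v$, some holomorphic
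section of $E_0^*$ over a disc is large on $v$ and small on the boundary
circle. This property survives a small deformation of $E_0$. If $G$ is a
semipositive Finsler metric, it contradicts the maximum principle at a
unit vector where $G$ is smallest.

The maximum principle we use is a form of the duality between
pseudoconcavity on $E$ and plurisubharmonicity on $E^*$, which goes back
to Sommese \cite{Sommese}; see also \cite[\S2]{Demailly99} and
\cite[Proposition~3.5]{LW}. We prove it directly. Normalization at an
extremal unit vector and the maximum principle along rulings also occur
in \cite{OpenAI}, in the study of a weak limit of Hermitian metrics.

The algebra becomes shorter as well. Every ample bundle near $E_0$ turns
out to be stable, so the stable comparison bundle of
\cite[Proposition~4.4]{LW} and its separate treatment for $e=0$ are not
required. We also check ampleness of the remaining comparison bundle by
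counting quadruples of points, which avoids parameter spaces of curves.

Section~\ref{sec:preliminaries} collects notation and the results we
quote. Section~\ref{sec:discs} contains the analytic argument, and
Section~\ref{sec:algebra} completes the proof of
Theorem~\ref{thm:main}. Theorem~\ref{thm:complement} is proved in
Section~\ref{sec:complement}.

\section{Preliminaries}\label{sec:preliminaries}

This section sets up the curvature condition and the split bundle, and
states the general theorems on which the proof relies. No result of
\cite{DX}, \cite{LW} or \cite{OpenAI} is assumed.

\subsection{Finsler metrics and Levi forms}

For a smooth real function $\varphi$ on a complex manifold, let
$\mathcal L_\varphi(\zeta)=\sum\varphi_{A\bar B}\zeta^A\bar\zeta^B$ be
its Levi form. It is compatible with restriction to complex
submanifolds, and it is nonpositive at a local maximum of $\varphi$.

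Let $E^\circ$ be the complement of the zero section in a holomorphic
vector bundle $E$. We describe a smooth complex Finsler metric by its
square. This is a smooth function $G:E^\circ\to(0,\infty)$ with
$G(\lambda v)=|\lambda|^2G(v)$ for $\lambda\in\C^*$. Use Greek indices
for base coordinates and Latin indices for fibre coordinates, with the
summation convention. The metric is \emph{strongly pseudoconvex} if
$(G_{i\bar j})$ is positive definite. Writing $(G^{\bar ji})$ for the
inverse matrix, its \emph{Kobayashi curvature} is
\[
 -\frac{\sqrt{-1}}{2\pi G}
 \bigl(G_{\alpha\bar\beta}-G_{\alpha\bar j}G^{\bar ji}G_{i\bar\beta}\bigr)
 \,dz^\alpha\wedge d\bar z^\beta .
\]
At a point of $E^\circ$, the \emph{horizontal lift} of a base vector
$\xi^\alpha\partial_\alpha$ is
$\zeta=\xi^\alpha(\partial_\alpha-G_{\alpha\bar j}G^{\bar ji}\partial_i)$.
Substituting it into the Levi form, we see that the curvature is
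semipositive exactly when
\begin{equation}\label{eq:semipositive}
 \mathcal L_G(\zeta)=
 \bigl(G_{\alpha\bar\beta}-G_{\alpha\bar j}G^{\bar ji}G_{i\bar\beta}\bigr)
 \xi^\alpha\bar\xi^\beta\le0
\end{equation}
for all horizontal lifts $\zeta$.

\subsection{Hirzebruch surfaces and the split bundle}

From now on $X=\FF_e$, and we identify line bundles with divisor
classes. The following facts are in \cite[Chapter~V, \S2]{Hartshorne77}.
The Picard group has basis $S,f$, and
\[
 S^2=-e,\qquad S\cdot f=1,\qquad f^2=0,\qquad K_X=-2S-(e+2)f.
\]
The class $aS+bf$ has no nonzero section if $a<0$ or $b<0$. It is very
ample if $a>0$ and $b>ae$. In particular $H$ and $P$ are very ample. As
in \cite{LW}, put
\[
 L_1=5S-f,\qquad L_2=-S+(12e+5)f,\qquad E_0=L_1\oplus L_2.
\]
Then $c_1(E_0)=4H$ and $c_2(E_0)=65e+26=13H^2$. The analytic argument
uses only the three inequalities
\begin{equation}\label{eq:negative}
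 L_1\cdot S=-5e-1<0,\qquad L_1\cdot(S+ef)=-1<0,\qquad L_2\cdot f=-1<0.
\end{equation}

The slope of a torsion-free sheaf $F$ is
$\mu_P(F)=c_1(F)\cdot P/\operatorname{rk}F$. A bundle $E$ of rank two is
\emph{$\mu_P$-stable} if all its torsion-free quotients of rank one have
slope greater than $\mu_P(E)$.

\subsection{Walter's theorem and other standard results}

A torsion-free sheaf $F$ on $X$ is \emph{prioritary} if
$\Ext^2(F,F(-f))=0$. For a vector bundle this means
$\Hom(F,F(K_X+f))=0$, by Serre duality.

\begin{theorem}[Walter {\cite[Proposition~2]{Walter}}]\label{thm:walter}
The stack of prioritary sheaves of rank two on $X$ with given Chern
classes is smooth and irreducible.
\end{theorem}

We use four more standard facts. In an algebraic family of vector
bundles on $X$, ampleness is a Zariski-open condition
\cite[Theorem~1.2.17]{Lazarsfeld}, and so is the vanishing of $H^0$
\cite[Theorem~III.12.8]{Hartshorne77}. By Kodaira vanishing,
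$H^1(X,-A)=0$ for every ample divisor $A$. Finally, given a holomorphic
vector bundle on a Stein manifold, every holomorphic section over a
closed complex submanifold extends to the whole manifold, by Cartan's
Theorem~B \cite[\S7.4]{Hormander}.

\section{An obstruction from holomorphic discs}\label{sec:discs}

In this section we show that bundles close to $E_0$ have no Finsler
metric of semipositive Kobayashi curvature.

Let $E\to X$ be a holomorphic vector bundle with an arbitrary Hermitian
metric, and write $|\cdot|$ for the norms on $E$ and $E^*$. A
\emph{disc} $D\subset X$ is the image of some $\{|z|\le R\}$ under a
holomorphic embedding of a neighbourhood of this set in $\C$. Sections
over $D$ are understood to be holomorphic on such a neighbourhood. A
\emph{test pair} for a vector $v\in E^\circ$ consists of a disc $D$
containing the base point of $v$ and a section $\sigma$ of $E^*$ over
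$D$ such that
\begin{equation}\label{eq:test}
 |\sigma(v)|>|v|,\qquad |\sigma|<1\ \text{ on }\partial D.
\end{equation}
This condition is unchanged when $v$ is rescaled.

\subsection{The maximum principle}

\begin{proposition}\label{prop:maximum}
If every vector of $E^\circ$ has a test pair, then no smooth strongly
pseudoconvex Finsler metric on $E$ has semipositive Kobayashi curvature.
\end{proposition}

\begin{proof}
Suppose that $G$ is such a metric. The function $|u|^2/G(u)$ is
continuous on the compact space $\PP(E)$. Multiply $G$ by a constant so
that its maximum is $1$, and let $v$ be a vector attaining it. Take a
test pair $(D,\sigma)$ for $v$, and for $\varepsilon>0$ define
\[
 \Phi(u)=\exp\bigl(\varepsilon(|z|^2-R^2)\bigr)\,
 \frac{|\sigma(u)|^2}{G(u)},\qquad u\in E^\circ|_D .
\]
By \eqref{eq:test}, we have $\Phi<1$ over $\partial D$, while
$\Phi(v)>1$ if $\varepsilon$ is small. Since $\Phi$ descends to the
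compact space $\PP(E)|_D$, it attains its maximum at a vector $u_0$ over
the interior of $D$, and $\sigma(u_0)\ne0$.

Let $\zeta$ be the horizontal lift of $\partial/\partial z$ at $u_0$; it
is tangent to $E|_D$. The function $\log|\sigma(u)|^2$ is pluriharmonic
on $E|_D$ near $u_0$, so \eqref{eq:semipositive} gives
\[
 \mathcal L_{\log\Phi}(\zeta)
 =\varepsilon-\frac{\mathcal L_G(\zeta)}{G}
  +\frac{|\partial G(\zeta)|^2}{G^2}\ge\varepsilon>0 .
\]
This is impossible at a maximum.
\end{proof}

\subsection{Test pairs near the split bundle}

\begin{proposition}\label{prop:discs}
Let $B\subset\C^m$ be a ball centred at $0$, and let $\mathcal E$ be a
Hermitian holomorphic vector bundle on $X\times B$ whose restriction to
$X\times\{0\}$ is $E_0$. Put $E_t=\mathcal E|_{X\times\{t\}}$. For all
$t$ close to $0$, every vector of $E_t^\circ$ has a test pair.
\end{proposition}

\begin{proof}
The unit sphere bundle of $\mathcal E$ is proper over $B$. It therefore
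suffices to fix a unit vector $v_0\in E_0$ and to find test pairs for
all unit vectors of $\mathcal E$ close to $v_0$. Let $x_0\in X$ be the
base point of $v_0$, and let $L\in\{L_1,L_2\}$ be a summand in which
$v_0$ has a nonzero component.

\textbf{A chart.}
The surface $X\setminus S$ is the total space of the globally generated
bundle $\OO_{\PP^1}(e)$. Hence the ruling has a section $S'$ disjoint
from $S$ with $x_0\in S\cup S'$. Its class is $S+ef$. Remove a fibre not
containing $x_0$, and trivialize the line subbundles defining $S$ and
$S'$ over the remaining affine line. This identifies the rest of $X$
with $\C\times\PP^1$ in such a way that $S$ and $S'$ are horizontal.
Thus $x_0$ is the origin of a chart $U\simeq\C^2$ in which one axis
closes up to a fibre and the other to $S$ or $S'$. By
\eqref{eq:negative}, $L$ has negative degree on one of these two curves.
Call that curve $C$, and name the coordinates $(z,w)$ so that
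$C\cap U=\{w=0\}$. Then $C\simeq\PP^1$, and $C\setminus U$ is the point
$z=\infty$.

\textbf{A test pair for $v_0$.}
Since $L^*|_C$ has positive degree, it has a section $\sigma_0$ that
vanishes at $z=\infty$ but not at $x_0$. View $\sigma_0$ as a section of
$E_0^*|_C$, and scale it so that $\sigma_0(v_0)=2$. Choose $R$ so large
that $|\sigma_0|<1$ on the circle $|z|=R$ of $C$.

\textbf{Nearby vectors.}
By Cartan's Theorem~B, $\sigma_0$ extends from the line $\{w=0,\ t=0\}$
to a holomorphic section $\sigma$ of $\mathcal E^*$ on the Stein
manifold $U\times B$. Let $v\in\mathcal E$ be a unit vector over
$(z',w',t)$. If $v$ is close enough to $v_0$, continuity gives
\[
 |z'|<R,\qquad |\sigma(v)|>1,\qquad
 |\sigma(z,w',t)|<1\ \text{ for }|z|=R .
\]
So the disc $\{|z|\le R,\ w=w'\}$ and the section $\sigma(\,\cdot\,,w',t)$
form a test pair for $v$ in $E_t$.
\end{proof}

\section{Stable ample deformations of the split bundle}\label{sec:algebra}

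It remains to find stable ample bundles arbitrarily close to $E_0$. We
first construct one ample bundle with the right Chern classes, then pass
to deformations of $E_0$, and finally show that ampleness forces
stability there.

\subsection{The comparison bundle}

The following bundle is that of \cite[Proposition~4.2]{LW}.

\begin{lemma}\label{lem:ample}
There is an exact sequence
\begin{equation}\label{eq:resolution}
 0\longrightarrow\OO_X(-H)\oplus\OO_X(-3H)
 \xrightarrow{\ (g,h)\ }\OO_X^{\oplus4}
 \longrightarrow\Ea\longrightarrow0
\end{equation}
in which $\Ea$ is an ample vector bundle of rank two with the same Chern
classes as $E_0$.
\end{lemma}

\begin{proof}
Three general sections of the very ample class $H$ have no common zero,
and $\dim H^0(X,H)\ge4$ because $X\not\simeq\PP^2$. We can therefore fix
linearly independent sections $g_0,\dots,g_3$ of $H$ without common
zero. Let $h=(h_0,\dots,h_3)$ vary in $V=H^0(X,3H)^{\oplus4}$. At a
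given point of $X$, proportionality of $h$ to $g$ imposes three
independent linear conditions on $V$. As $\dim X=2$, a general $h$ is
nowhere proportional to $g$. Then $\Ea$ is locally free, with total
Chern class $(1-H)^{-1}(1-3H)^{-1}=1+4H+13H^2$.

The inclusion $\Ea^*\subset\OO_X^{\oplus4}$ gives a morphism
$\PP(\Ea^*)\to\PP^3$ that pulls $\OO(1)$ back to $\OO(1)$. Its fibre
over $\lambda$ is the common zero set in $X$ of
$g_\lambda=\sum\lambda_ig_i$ and $h_\lambda=\sum\lambda_ih_i$. If no
fibre contains a curve, the morphism is finite and $\Ea$ is ample.
Consider
\[
 I=\bigl\{(\lambda,x_1,\dots,x_4,h)\in\PP^3\times X^4\times V:\
 x_k\text{ distinct},\ g_\lambda(x_k)=h_\lambda(x_k)=0\bigr\}.
\]
No $g_\lambda$ is identically zero, so $(\lambda,x_1,\dots,x_4)$ ranges
over a set of dimension at most $3+4$. Once these data are fixed, the
four conditions $h_\lambda(x_k)=0$ on $V$ are independent. Indeed,
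$h_\lambda$ can be any section of $3H$, and a product of three sections
of $H$ can be chosen to vanish at any three of the points but not at the
fourth. Hence $\dim I\le\dim V+3$, and the fibre of $I$ over a general
$h$ has dimension at most three. A curve on which $g_\lambda$ and
$h_\lambda$ both vanish would contribute a four-dimensional set of
quadruples to this fibre. So for general $h$ there is no such curve.
\end{proof}

\subsection{Ample deformations}

This step follows \cite[\S4]{LW}.

\begin{proposition}\label{prop:family}
There are a smooth irreducible variety $T$, a point $0\in T$, and an
algebraic family $(E_t)_{t\in T}$ of vector bundles on $X$ whose member
at $0$ is $E_0$, such that $E_t$ is ample for all $t$ in a nonempty
Zariski-open subset of $T$.
\end{proposition}

\begin{proof}
We check that $E_0$ and $\Ea$ are prioritary. Put
$N=K_X+f=-2S-(e+1)f$. The summands of $E_0^*\otimes E_0(N)$ have classes
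\[
 N,\qquad 4S-(13e+7)f,\qquad -8S+(11e+5)f .
\]
Each has a negative coefficient, so $\Hom(E_0,E_0(N))=0$. Next,
$H-N=3S+(4e+2)f$ is ample, and hence so is $3H-N$. Kodaira vanishing
gives $H^1(X,N-H)=H^1(X,N-3H)=0$. Since also $H^0(X,N)=0$, the sequence
\eqref{eq:resolution} shows that $H^0(X,\Ea(N))=0$. As $\Ea$ is globally
generated, it follows that $\Hom(\Ea,\Ea(N))=0$.

Both bundles thus lie in one smooth irreducible stack $\mathcal P$, by
Theorem~\ref{thm:walter}. Take a smooth chart $T\to\mathcal P$ with a
point $0$ mapping to $E_0$. Shrink $T$ so that it is a smooth
irreducible variety and the corresponding family is locally free. The
image of $T$ is open in $\mathcal P$. The locus of ample vector bundles
is open too, and contains $\Ea$. By irreducibility, the two open sets
meet.
\end{proof}

\subsection{Stability and the conclusion}

\begin{lemma}\label{lem:stable}
In the family of Proposition~\ref{prop:family}, every ample $E_t$ with
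$t$ close to $0$ is $\mu_P$-stable.
\end{lemma}

\begin{proof}
Consider the finitely many classes
\begin{equation}\label{eq:box}
 M=aS+bf,\qquad 0\le a\le4,\quad 0\le b\le12e+4 .
\end{equation}
For each of them, both $M-L_1$ and $M-L_2$ have a negative coefficient,
so $\Hom(E_0,M)=0$. By semicontinuity, $\Hom(E_t,M)=0$ for all these $M$
and all $t$ close to $0$.

Suppose that such an $E_t$ is ample but not $\mu_P$-stable. Then it has
a torsion-free quotient of rank one and slope at most $2H\cdot P$. The
double dual of this quotient is a line bundle $M=aS+bf$, and
\begin{equation}\label{eq:slope}
 (8e+3)a+4b=M\cdot P\le2H\cdot P=40e+14 .
\end{equation}
The map $E_t\to M$ is surjective outside a finite set, so it is nonzero
on $S$ and on every fibre. A quotient line bundle of an ample bundle on
a curve has positive degree. Hence $a=M\cdot f>0$ and
$b=M\cdot S+ae>0$. Now \eqref{eq:slope} forces $a\le4$ and $b\le10e+3$.
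Thus $M$ is one of the classes \eqref{eq:box}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the family of Proposition~\ref{prop:family}, restrict it to a
coordinate ball $B\subset T$ centred at $0$, and give it any Hermitian
metric. A nonempty Zariski-open subset of $T$ is dense in the classical
topology. We can therefore choose $t\in B$ such that $E=E_t$ is ample
and $t$ is as close to $0$ as Proposition~\ref{prop:discs} and
Lemma~\ref{lem:stable} require. The bundle $E$ has the Chern classes of
$E_0$, and it is $\mu_P$-stable by Lemma~\ref{lem:stable}. Every vector
of $E^\circ$ has a test pair by Proposition~\ref{prop:discs}, so
Proposition~\ref{prop:maximum} gives property~(3).
\end{proof}

\section{The Hartshorne--Schneider conjecture}\label{sec:complement}

Test pairs can be applied to a level set of an exhaustion in place of
the unit sphere of a Finsler metric. Recall that a complex fourfold is
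\emph{$2$-convex} if it has a smooth exhaustion function whose Levi form
has at least three positive eigenvalues outside a compact set.

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
Let $E$ be the Hermitian bundle just constructed, and put
$Z=\PP(\OO\oplus E)$ and $Y=\PP(\OO)$. The total space of $E$ is an open
subset of $Z$, with $Y$ as its zero section. Suppose that $\psi$ is a
smooth exhaustion of $Z\setminus Y$ with at least three positive Levi
eigenvalues outside a compact set $K$. Enlarge $K$ to contain
$Z\setminus E$, and choose $c>\max_K\psi$. Then $A=Y\cup\{\psi\ge c\}$
is a compact neighbourhood of $Y$ in $E$, disjoint from $K$.

Let $v$ be a longest vector of $A$, let $(D,\sigma)$ be a test pair for
$v$, and let $u_0$ maximize $|\sigma(u)|$ over $u\in A|_D$. By
\eqref{eq:test}, this maximum exceeds $|v|$, whereas
$|\sigma(u)|\le|v|$ on $A|_{\partial D}$. So $u_0$ lies over the
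interior of $D$, and near $u_0$ the set
\[
 \Sigma=\{u\in E|_D:\ \sigma(u)=\sigma(u_0)\}
\]
is a smooth complex surface. If $\psi(u)>c$ for some $u\in\Sigma$, then
$(1+\delta)u\in A$ for small $\delta>0$, contrary to the choice of
$u_0$. Hence $\psi\le c\le\psi(u_0)$ on $\Sigma$. The Levi form of
$\psi$ at $u_0$ is therefore nonpositive on the tangent plane of
$\Sigma$, and so has at most two positive eigenvalues. This is a
contradiction, since $u_0\notin K$.
\end{proof}

\end{document}
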